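\documentclass[12pt]{amsart}
\usepackage{amssymb, latexsym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\eps{\varepsilon}
\newcommand\N{\mathbb{N}}
\DeclareMathOperator{\diam}{diam}

\title[The fixed point property via averages]
{The fixed point property via averages of norming functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of two theorems of Dowling, Randrianantoanina, and
Turett: $E$-convex spaces have the fixed point property, and the weak$^*$
uniform Kadec-Klee property of $X^*$, together with weak$^*$ sequential
compactness of its unit ball, gives $X$ the weak fixed point property.
Both follow from one identity for a finite average of norming functionals.
Their more general criterion, stated in terms of infinite separated sets, is
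shown to give the weak fixed point property in every Banach space, but not
always the fixed point property.
\end{abstract}

\maketitle

A mapping $T$ is nonexpansive if $\|Tx-Ty\|\le\|x-y\|$ for all $x$ and $y$ in
its domain. A Banach space $X$ has the \emph{fixed point property} if no
nonempty, closed, bounded, convex subset of $X$ admits a nonexpansive self-map
without fixed points. It has the \emph{weak fixed point property} if no
nonempty, weakly compact, convex subset does. For reflexive spaces the two
properties agree. Scalars are taken to be real, and $B_X$ and $S_X$ denote
the closed unit ball and the unit sphere.

Garc{\'\i}a-Falset, Llorens-Fuster, and Mazcu{\~n}{\'a}n-Navarro \cite{GLM}
established the fixed point property for uniformly nonsquare spaces. Dowling,
Randrianantoanina, and Turett \cite{DRT} extended this to the $E$-convex spaces
of Naidu and Sastry \cite{NS}; their result is Theorem~\ref{T:E} below. A recent
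preprint of OpenAI \cite{O} treats all reflexive spaces, by a much longer
argument involving a compact semigroup and an infinite tree of nonexpansive
maps. That result is not used here.

The other main result of \cite{DRT}, Theorem~\ref{T:ukk} below, also applies to
nonreflexive spaces such as $c_0$. It concerns the \emph{weak$^*$ uniform
Kadec-Klee property} of $X^*$, which asks that to each $s>0$ there correspond
a $\delta>0$ such that $\|f\|<1-\delta$ whenever $f$ is the weak$^*$ limit of a
sequence $(f_n)$ in $B_{X^*}$ with $\inf_{n\ne m}\|f_n-f_m\|>s$. Dalby
\cite{Da1,Da2} has given another route to this theorem, through Opial's modulus
of the dual.

The purpose of this note is to prove both theorems by one short argument. The
proofs in \cite{DRT} and \cite{Da2} obtain a sequence from a theorem of Lin
\cite{L} in $\ell^\infty(X)/c_0(X)$. They then work with its weak limit and
with a weak$^*$ limit of its norming functionals. In \cite{DRT}, each functional
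is estimated at each term of the sequence, by means of a seven-part lemma and
three recursive selections of subsequences. The point of this note is that only
an \emph{average} of these values is needed, and that the average can be
computed in one line, namely \eqref{E:average}. One application of Ramsey's
theorem then finishes the argument. Neither of the two limits is needed to
separate the functionals, and Lin's theorem, the quotient space, and the
reduction to separable spaces are all avoided.

The material that precedes the averaging is known, and is proved here for
completeness. Lemma~\ref{L:GK} is a form of the lemma of Goebel \cite{G} and
Karlovitz \cite{K}. Sequences like the one in \eqref{E:z} were used by
Garc{\'\i}a-Falset \cite{GF}, Dom{\'\i}nguez Benavides \cite{DB}, and
Jim{\'e}nez-Melado and Llorens-Fuster \cite{JL}, and the plan of separating
their norming functionals comes from \cite{DRT}. The maps $R_t$ below are the
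classical resolvents, which are also applied to convex combinations of
approximate fixed points in \cite{B,O}. The identity in \eqref{E:average} is the
usual expression of a covariance in terms of two independent samples.

We begin with the standard set-up. Suppose that $X$ fails the weak fixed point
property. Zorn's lemma provides a nonempty, weakly compact, convex set $K$ and a
fixed point free nonexpansive map $T:K\to K$ such that $K$ has no proper
nonempty, closed, convex, $T$-invariant subset. Since $K$ is not a singleton, we
may rescale so that $\diam K=2$. For $a\in K$ and $0<t\le1$, the contraction
principle gives a unique $R_ta\in K$ with
\[
R_ta=ta+(1-t)TR_ta .
\]
For all $a,b\in K$,
\begin{equation}\label{E:R}
\begin{gathered}
\|TR_ta-R_ta\|\le 2t,\qquad \|R_ta-R_tb\|\le\|a-b\|,\\
\|R_ta-b\|\le\|a-b\|+t^{-1}\|Tb-b\| .
\end{gathered}
\end{equation}
Indeed, $TR_ta-R_ta=t(TR_ta-a)$, and the other two estimates follow by
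rearranging
\[
\begin{aligned}
\|R_ta-R_tb\|&\le t\|a-b\|+(1-t)\|R_ta-R_tb\|,\\
\|R_ta-b\|&\le t\|a-b\|+(1-t)\big(\|R_ta-b\|+\|Tb-b\|\big).
\end{aligned}
\]
By the first estimate and weak compactness, $K$ contains a weakly convergent
sequence $(x_n)$ with $\|Tx_n-x_n\|\to0$. After a translation, its weak limit
is $0$. In particular, $0\in K$.

\begin{lemma}[Goebel, Karlovitz]\label{L:GK}
For each $\eps>0$ there is $t\in(0,1]$ such that $\|R_ta\|>2-\eps$ for all
$a\in K$.
\end{lemma}

\begin{proof}
If not, \eqref{E:R} gives a sequence $(y_n)$ in $K$ with $\|Ty_n-y_n\|\to0$ and
$\|y_n\|\le r=2-\eps$. The set $\{w\in K:\limsup_n\|w-y_n\|\le r\}$ is closed,
convex, and invariant, and it contains $0$. It therefore equals $K$. Write
$B(w,r)$ for the closed ball about $w$ of radius $r$. By weak lower
semicontinuity of the norm, the closed convex set
$D=\{w\in K:K\subset B(w,r)\}$ contains the weak cluster points of $(y_n)$, so
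it is nonempty. If $w\in D$, then $K\cap B(Tw,r)$ contains $T(K)$, so it is
invariant and equals $K$. This says that $Tw\in D$. Hence $D=K$ and
$\diam K\le r$, a contradiction.
\end{proof}

All of the theorems are consequences of the next lemma, which assumes nothing
about $X^*$.

\begin{lemma}\label{L:main}
If $X$ fails the weak fixed point property and $0<\eps<\frac12$, there are a
point $u\in B_X$ and a sequence $(f_n)$ in $S_{X^*}$ such that
\[
f_n(u)>1-2\eps\quad\text{and}\quad\|f_n-f_m\|>2-4\eps\qquad(n\ne m).
\]
\end{lemma}

\begin{proof}
Fix $t$ as in Lemma~\ref{L:GK}, put $z_n=R_t(x_n/2)$, and choose
$f_n\in S_{X^*}$ with $f_n(z_n)=\|z_n\|$. By Lemma~\ref{L:GK} and \eqref{E:R},
after discarding finitely many terms we have, for all $n$ and $m$,
\begin{equation}\label{E:z}
f_n(z_n)>2-\eps,\qquad \|z_n-z_m\|\le1,\qquad \|z_n-x_n\|<1+\eps/2 .
\end{equation}

Let $M$ be any infinite set of indices. Since $(x_n)_{n\in M}$ is weakly null,
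Mazur's theorem gives a finite convex combination $\sum_{n\in M}\lambda_nx_n$ of
norm less than $\eps/2$. The point $v=\sum\lambda_nz_n$ then satisfies
$\|v\|<1+\eps$, and so
\begin{equation}\label{E:average}
\sum_{n,m}\lambda_n\lambda_m\,(f_n-f_m)(z_n-z_m)
=2\sum_n\lambda_n\,f_n(z_n-v)>2-4\eps .
\end{equation}
The weights $\lambda_n\lambda_m$ sum to $1$ and $\|z_n-z_m\|\le1$. Hence $M$
contains two indices, necessarily distinct, with $\|f_n-f_m\|>2-4\eps$. Since
every infinite set contains such a pair, Ramsey's theorem gives an infinite set
all of whose pairs satisfy this inequality. This set indexes the required
sequence.

Finally, take any one of the points $v$ above. For every $n$ we have
$\|z_n-v\|\le1$ by \eqref{E:z}, and hence $f_n(v)>1-\eps$. Thus
$u=v/(1+\eps)$ is as required.
\end{proof}

\begin{theorem}[{\cite[Theorem 3]{DRT}}]\label{T:ukk}
Suppose that $X^*$ has the weak$^*$ uniform Kadec-Klee property and that
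$B_{X^*}$ is weak$^*$ sequentially compact. Then $X$ has the weak fixed point
property.
\end{theorem}

\begin{proof}
Let $\delta$ correspond to $s=1$. If the conclusion fails, apply
Lemma~\ref{L:main} with $\eps<\min\{1/4,\delta/2\}$. A subsequence of $(f_n)$ has
a weak$^*$ limit $f$. Its terms are at mutual distances at least $2-4\eps>1$, and
yet $\|f\|\ge f(u)\ge1-2\eps>1-\delta$. This contradicts the choice of $\delta$.
\end{proof}

Both hypotheses pass to weak$^*$ closed subspaces of $X^*$. The conclusion
therefore holds for every quotient of $X$, which is \cite[Corollary 4]{DRT}.

For the remaining results, call a set $A$ \emph{symmetrically $s$-separated} if
distinct points of $A\cup(-A)$ are always at distance at least $s$.

\begin{theorem}\label{T:inf}
Suppose that, for some $\eta>0$, no infinite subset of $S_{X^*}$ is
symmetrically $(2-\eta)$-separated. Then $X$ has the weak fixed point property.
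If $X$ is reflexive, it has the fixed point property.
\end{theorem}

\begin{proof}
If $X$ fails the weak fixed point property, apply Lemma~\ref{L:main} with
$4\eps<\eta$. For all $n$ and $m$ we have
$\|f_n+f_m\|\ge(f_n+f_m)(u)>2-4\eps$. The infinite set $\{f_n:n\in\N\}$ is
therefore symmetrically $(2-\eta)$-separated.
\end{proof}

A space is \emph{$O$-convex} if, for some $\eta>0$, the symmetrically
$(2-\eta)$-separated subsets of its unit ball have bounded finite cardinality.
As in \cite{DRT}, we use two geometric facts from \cite{NS}: every $O$-convex
Banach space is reflexive, and $X$ is \emph{$E$-convex} exactly when $X^*$ is
$O$-convex. The reader may take the latter as the definition of $E$-convexity.

\begin{theorem}[{\cite[Theorems 5 and 6]{DRT}}]\label{T:E}
Every Banach space with an $O$-convex dual, that is, every $E$-convex Banach
space, has the fixed point property.
\end{theorem}

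\begin{proof}
Such a space is reflexive because its dual is, and it satisfies the hypothesis
of Theorem~\ref{T:inf}.
\end{proof}

For the theorem of \cite{GLM}, even Ramsey's theorem can be omitted. By
\eqref{E:average}, some $w=z_n-z_m\in B_X$ satisfies $(f_n-f_m)(w)>2-4\eps$.
Then
\[
\|u+w\|+\|u-w\|\ge f_n(u+w)+f_m(u-w)>4-8\eps ,
\]
so both norms exceed $2-8\eps$. As $\eps$ is arbitrary, $X$ is not uniformly
nonsquare. Since uniformly nonsquare spaces are reflexive \cite{J}, they have
the fixed point property.

This completes the proofs. One point about the statement of
Theorem~\ref{T:inf} remains. The abstract of the arXiv version of \cite{DRT}
asserts the fixed point property under the hypothesis of that theorem, without
mentioning reflexivity. The following example shows that the assertion cannot
be taken in that generality. The numbered theorems of \cite{DRT} are unaffected.
The bound $\sqrt3$ for the James space is not claimed as new; compare Kryczka
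and Prus \cite{KP}.

\begin{example}
For a real sequence $b$ and a finite interval $I\subset\N$, write
$b(I)=\sum_{i\in I}b_i$. Let $J$ be the James space of sequences for which
\[
\|b\|=\sup\Big(\sum_j b(I_j)^2\Big)^{1/2}<\infty ,
\]
the supremum being over finite families of disjoint finite intervals. The unit
vectors $(e_i)$ form a normalized, monotone, boundedly complete basis of $J$.
Hence $J$ is isometrically the dual of the closed linear span $X$ of the
coordinate functionals $(e_i^*)$; see \cite[Section 1.b]{LT}.

\emph{The space $X$ fails the fixed point property.} The shift
$Se_i^*=e_{i+1}^*$ has norm at most $1$ on $X$, being a restriction of the
adjoint of the left shift on $J$. The affine nonexpansive map $Tx=e_1^*+Sx$ sends
the norm-one vector $s_n=e_1^*+\dots+e_n^*$ to $s_{n+1}$, so it maps the closed
convex hull of $\{s_n\}$ into itself. A fixed point would satisfy $x(e_i)=1$ for
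all $i$, whereas $x(e_i)\to0$ for every $x\in X$.

\emph{The hypothesis of Theorem~\ref{T:inf} holds with $\eta=1/4$.} Let
$(b^n)$ be a sequence in $B_J$. Pass to a subsequence converging coordinatewise
to some $b\in B_J$. By a gliding hump selection, we may also assume that
$\|b^n-b-u_n\|\to0$, where $u_n\in B_J$ is the restriction of $b^n$ to a finite
interval $E_n$ and $E_1<E_2<\cdots$. Let $P_n$ be the convex hull of the sums of
$u_n$ over final segments of $E_n$, and let $Q_n$ be the same for initial
segments. Empty segments are allowed. Both are intervals in $[-1,1]$, and we
may assume that their endpoints converge.

We claim that $\alpha\beta\ge-1/2$ for $\alpha\in P_n$ and $\beta\in Q_n$. It
suffices to consider sums $\alpha=u_n(I)$ and $\beta=u_n(I')$ of opposite signs,
with $I$ final and $I'$ initial. If $c=u_n(I\cap I')$, then
$|\alpha-c|\ge|\alpha|$ or $|\beta-c|\ge|\beta|$. Test the norm of $u_n$ on the
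intervals $I\setminus I'$ and $I'$ in the first case, and on $I$ and
$I'\setminus I$ in the second. This gives $\alpha^2+\beta^2\le1$, and the claim
follows.

In a family of disjoint intervals, at most one meets both $E_n$ and $E_{n+1}$.
Hence, for some $\alpha\in P_n$ and $\beta\in Q_{n+1}$,
\[
\|u_n-u_{n+1}\|^2\le(1-\alpha^2)+(1-\beta^2)+(\alpha-\beta)^2=2-2\alpha\beta .
\]
The claim and the convergence of the endpoints now give
\[
\limsup_n\|b^n-b^{n+1}\|\le\sqrt3<7/4 .
\]
Thus $B_{X^*}$ has no infinite $7/4$-separated subset.
\end{example}

\end{document}
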